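\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Om}{\Omega^{\mathrm{Spin}}}
\newcommand{\er}[1]{Eq.~\eqref{#1}}

\title{Exact 't Hooft anomaly and sharp constraints on\\
gapped phases in topological axion electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the anomaly matching problem for the 4-group symmetry of
$(3+1)$-dimensional axion electrodynamics with $k$ axion vacua, Higgs charge
$q$ and axion-photon coupling $N$. We construct the anomaly as a spin bordism
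invariant, compute its order, and determine when it involves the fermion
parity. We then classify all theories with this anomaly in terms of theories
with a non-anomalous ordinary symmetry. Finally, we use only the exact
symmetries of the microscopic action, including the non-invertible ones, to
show that the ground-state degeneracy of every gapped phase on a closed
3-manifold $Y$ is a multiple of $k\,|H^1(Y,\Z_q)|$. This bound is optimal.
It holds for all $N$, even when the 4-group anomaly vanishes.
\end{abstract}

\tableofcontents

\section{Introduction}

Axions appear in particle physics, cosmology, string theory and condensed
matter physics. Much of their physics comes from a topological coupling to
the photon~\cite{Wilczek}. When a potential and the Higgs mechanism make both
fields massive, the system supports axionic domain walls and vortex strings.
Its long-distance behavior is controlled by three integers: the number $k$ of
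minima of the potential, the charge $q$ of the Higgs field, and the
axion-photon coupling $N$.

Higher-form symmetries~\cite{GKSW} organize the properties of these objects.
The massless theory has a 3-group symmetry~\cite{HNY3,BC}. For the gapped
phase, Hidaka, Nitta and Yokokura derived a topological action, called
topological axion electrodynamics (TAE)~\cite{HNYL,HNY}. They found $\Z_m$
0-form, $\Z_p$ 1-form, $\Z_q$ 2-form and $\Z_k$ 3-form symmetries, where
\begin{equation}
 m=\gcd(N,k),\qquad p=\gcd(N,q).
\end{equation}
In Ref.~\cite{HNY} they showed that these symmetries form a 4-group, and they
expressed its 't Hooft anomalies by differential forms. From the anomalies
they argued for $m$ vacua, a $\Z_p$ topological order in the bulk, and a
further topological order on the domain walls.

Later work has extended the higher-group structure to other
dimensions~\cite{NSY,FSY} and to finite gauge theories~\cite{BCHK}. The shifts
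that the coupling appears to break were found to survive as non-invertible
symmetries~\cite{CLS1,CO1,CLS2,Yok}, which give selection rules for walls and
strings~\cite{HNYS}. General constraints on infrared phases have also been
developed, both for invertible symmetries~\cite{CO2,AT} and for non-invertible
ones~\cite{DHR,GT}. In particular, Ando and Thorngren~\cite{AT} showed that
the ground-state degeneracy on $Y$, multiplied by the value of a torsion
anomaly on a $Y$-bundle over a surface, is an integer.

Two questions remain. Which theories can match the 4-group anomaly? And what
is forced by the exact symmetries of the microscopic action? The second
question matters because the $\Z_q$ and $\Z_k$ symmetries are only emergent,
and because the anomaly says nothing when $N$ is coprime to $kq$.

In this paper, we answer both questions. We obtain three results.
\begin{enumerate}
\item We construct the anomaly for all backgrounds on spin manifolds,
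including torsion backgrounds. The cochain version of the action of
Ref.~\cite{HNY} is not always closed, and we find the term that completes it.
The anomaly has order $mp/\gcd(m,p,2N/p)$. It contains a mixed anomaly with
the fermion parity exactly when $N$ is even and $N/m$ and $N/p$ are both odd.
\item Theories with this 4-group and anomaly, gapped or not, correspond
one-to-one to lists of $k/m$ theories with a non-anomalous ordinary
$\Z_{q/p}$ symmetry. In particular, the anomaly forces no additional
degeneracy on domain walls.
\item In every gapped phase with the exact symmetries of the microscopic
action, the ground-state degeneracy on $Y$ is a multiple of
$k\,|H^1(Y,\Z_q)|$. TAE attains this value.
\end{enumerate}
On $Y=S^2\times S^1$, for example, the third result replaces the numbers $m$
and $p$ of Ref.~\cite{HNY} by $k$ and $q$. On $Y=T^3$ it gives $kq^3$, whereas
the criterion of Ref.~\cite{AT} applied to the 4-group gives at most the order
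of its anomaly.

We work at the level of rigor usual for anomaly matching, with three standard
inputs. First, finite gauge fields with local weights can be summed over in
any quantum field theory, and this preserves a gap. Second, a unitary
invertible topological theory is determined by its partition
function~\cite{FH,Yon}. Third, a gapped phase is described by a unitary
topological quantum field theory (TQFT), which depends on $U(1)$ backgrounds
only through their characteristic classes.

The paper has the following structure. Section~\ref{sec:tae} introduces the
model and its background fields. Section~\ref{sec:anom} derives the anomaly,
and section~\ref{sec:class} classifies the theories that match it.
Section~\ref{sec:phys} derives the constraints on the degeneracy, and
section~\ref{sec:sum} is a summary. Appendix~\ref{app} contains the bordism
computations.

\section{Topological axion electrodynamics}\label{sec:tae}

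In this section, we recall the model and express its background gauge fields
by cochains.

\subsection{Action}

The microscopic action on a spin manifold $M$ is
\begin{equation}
 S=-\int_M\Big(\frac{v^2}{2}|d\phi|^2+V(\phi)\star1+\frac{1}{2e^2}|da|^2
 +\frac{v'^2}{2}|d\chi-qa|^2-\frac{N}{8\pi^2}\phi\,da\wedge da\Big).
 \label{eq:UV}
\end{equation}
Here, $\phi$ is the $2\pi$ periodic axion, $a$ is the photon, and $\chi$ is the
phase of the Higgs field. The potential has period $2\pi/k$, and $k,q\geq1$.
The low-energy limit is~\cite{HNYL,HNY}
\begin{equation}
 S_{\rm TAE}=\int_M\Big(\frac{k}{2\pi}c\wedge d\phi+\frac{q}{2\pi}b\wedge da
 +\frac{N}{8\pi^2}\phi\,da\wedge da\Big).
 \label{eq:TAE}
\end{equation}
The 3-form $c$ and the 2-form $b$ are Lagrange multipliers. They make $\phi$ a
$\Z_k$-valued field and $a$ a $\Z_q$ gauge field. From now on we measure $\phi$
and $a$ in units of $2\pi$.

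\subsection{Background gauge fields}\label{sec:bg}

We triangulate all manifolds and write cup products by juxtaposition. The
symbol $\equiv$ means equality modulo integers unless another modulus is shown.
The cup-1 product~\cite{Steenrod} satisfies
\begin{equation}
 \delta(u\cup_1v)=\delta u\cup_1v+(-1)^{|u|}u\cup_1\delta v
 -(-1)^{|u|+|v|}\big(uv-(-1)^{|u||v|}vu\big).
 \label{eq:cup1}
\end{equation}
For a 2-cochain $u$ this gives the usual identities for the Pontryagin square,
\begin{equation}
\begin{split}
 \delta(uu-\delta u\cup_1u)&=2u\,\delta u+\delta u\cup_1\delta u,\\
 \delta(uu-u\cup_1\delta u)&=2\,\delta u\,u-\delta u\cup_1\delta u.
\end{split}
\label{eq:pont}
\end{equation}
Similar cochain methods are used for lattice Chern-Simons theory in
Ref.~\cite{JS}.

A background $\cB=(A,B,C,D)$ consists of integer cochains of degrees
$1,2,3,4$. We set
\begin{equation}
 \alpha=A/m,\qquad \beta=B/p,\qquad z=\delta\alpha,\qquad y=\delta\beta,
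\end{equation}
and require $z$ and $y$ to be integer cochains. When $p$ is odd, we represent
elements of $\Z_p$ by even integers, so that $B$ and $y$ are even. The
combinations
\begin{equation}
 \tC=C+N\alpha\beta,\qquad \tD=D+\frac N2(\beta\beta-y\cup_1\beta)
\end{equation}
are required to be closed modulo $q$ and $k$, respectively. Equivalently,
\begin{equation}
 \delta C\equiv N(\alpha y-z\beta)\pmod q,\qquad
 \delta D\equiv-N\beta y-\frac N2\,y\cup_1y\pmod k.
 \label{eq:bianchi}
\end{equation}
The right-hand sides are integer cocycles, because $m$ and $p$ divide $N$, and
either $N$ or $y$ is even. They are the Postnikov classes of the 4-group. The
fields of Ref.~\cite{HNY} are
\begin{equation}
 A_1^m=2\pi\alpha,\qquad B_2^p=2\pi\beta,\qquad
 qC_3^Q=2\pi\tC,\qquad kD_4^K=2\pi\tD .
\end{equation}

A gauge transformation from $\cB_0$ to $\cB_1$ is a background on the cylinder
$I\times M$ with these two ends. On a cylinder, $t$ denotes the 0-cochain equal
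to $0$ on the first end and $1$ on the second, and $\tau=\delta t$.

The action \eqref{eq:UV} has no $\Z_q$ 2-form or $\Z_k$ 3-form symmetry.
Instead, it has the $U(1)$ magnetic 1-form and $U(1)$ winding 2-form
symmetries, with currents $da$ and $d\phi$. They form a 3-group with $\Z_m$ and
$\Z_p$~\cite{HNY3,BC}. In this case $C$ and $D$ denote the integer fluxes of the
two $U(1)$ backgrounds, and \er{eq:bianchi} holds over $\Z$. We denote this
3-group by $G(N;m,p)$.

\section{Background gauging and 't Hooft anomaly}\label{sec:anom}

In this section, we construct the anomaly and show that TAE has it. We then
compute its order and its dependence on the spin structure. We write
$g=\gcd(m,p)$.

\subsection{Anomaly as a spin bordism invariant}

The anomaly action of Ref.~\cite{HNY} for the 4-group, divided by $2\pi$, becomes
\begin{equation}
 \omega_0=\tC\beta+\alpha D=\frac1pCB+\frac1mAD+\frac{N}{mp^2}ABB.
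\end{equation}
By \er{eq:bianchi}, we have $\delta(\tC\beta)\equiv-N\alpha\beta y$ and
$\delta(\alpha D)\equiv N\alpha\beta y+\frac N2\alpha(y\cup_1y)$. Hence
\begin{equation}
 \delta\omega_0\equiv\frac\epsilon2A(y\cup_1y),\qquad
 \epsilon=\begin{cases}1&\text{if $p$ is even and $N/m$ is odd,}\\
 0&\text{otherwise.}\end{cases}
 \label{eq:domega}
\end{equation}
Thus $\omega_0$ is not closed when $\epsilon=1$. In that case $N$ and $m$ are
even, and $A$ is a cocycle modulo 2.

We cancel the remainder by a term of the Gu-Wen type~\cite{GW,GK}. Every closed
spin 5-manifold $X$ bounds a spin 6-manifold $W$ over which the mod 2 cocycle
$A$ and the integer cocycle $y$ extend. Moreover,
\begin{equation}
 \sigma(X;A,y)=\frac12\int_WA(y\cup_1y)\mod 1
 \label{eq:sigma}
\end{equation}
does not depend on the extension. Both facts are shown in
appendix~\ref{app:sigma}. We define
\begin{equation}
 \omega(X)=\int_X\omega_0+\epsilon\,\sigma(X;A,y)\ \in\R/\Z,
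 \label{eq:omega}
\end{equation}
where the second term is absent for $\epsilon=0$. If the whole background
extends over a spin manifold $W$, the two terms cancel by \er{eq:domega}.
Therefore $\omega$ is a spin bordism invariant.

\subsection{Gauged action}

We now show that $\omega$ is the anomaly of TAE. After $b$ and $c$ are
integrated out, the dynamical fields are a 0-cochain $\phi$ with values in
$\frac1k\Z$ and a 1-cochain $a$ with values in $\frac1q\Z$. They obey
\begin{equation}
 \delta\phi=\alpha+x,\qquad \delta a=\beta+u,
 \label{eq:eom}
\end{equation}
where $x$ and $u$ are integer cochains. Note that $\delta u=-y$. We define
\begin{equation}
 f=\lfloor m\phi\rfloor,\qquad \theta=m\phi-f,\qquad R=uu-u\cup_1\delta u.
\end{equation}
Since $m\,\delta\phi$ is an integer cochain, $\theta$ is locally constant and
$\delta f=A+mx$. The gauged Lagrangian is
\begin{equation}
\begin{split}
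 \cL&=\frac N2\phi\big[\delta a\,\delta a+\delta(u\cup_1\beta)\big]
 +\tC a-\phi\tD-\frac{N}{2m}fR\\
 &=\tC a-\phi(D-N\beta u)+\frac{N}{2m}\theta R.
\end{split}
\label{eq:L}
\end{equation}
The first line contains the axion-photon coupling, with an ordering correction,
and the minimal couplings. Its last term contributes only a sign, which is
trivial for even $N/m$. The second line follows from the identity
\begin{equation}
 (\beta+u)(\beta+u)+\delta(u\cup_1\beta)=R+2\beta u+(\beta\beta-y\cup_1\beta),
 \label{eq:square}
\end{equation}
which is a consequence of \er{eq:cup1}.

Equations \eqref{eq:pont} and \eqref{eq:bianchi} give
$\delta R=-2yu-y\cup_1y$ and $\delta(D-N\beta u)\equiv\frac N2\delta R$ modulo
$k$. Since $(\delta\tC)a$ is an integer cochain, we find
\begin{equation}
\begin{split}
 \delta\cL&\equiv-\tC(\beta+u)-(\alpha+x)(D-N\beta u)-\frac{N}{2m}f\,\delta R\\
 &\equiv-\omega_0+\frac\epsilon2f(y\cup_1y).
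\end{split}
\end{equation}
For $\epsilon=0$, this is the inflow equation for $\omega$.

For $\epsilon=1$, the variation of $\cL$ differs from the inflow of $\omega$ by
\begin{equation}
 \sigma(X;\delta f,y)+\frac12\int_Xf(y\cup_1y).
\end{equation}
This is an invertible theory of the fields $f$ and $y$ alone. It vanishes on
every closed $X$: extend $y$ over some $W$, extend $f$ arbitrarily, and apply
the Stokes theorem to \er{eq:sigma}. It is therefore a trivial
theory~\cite{FH,Yon}, and is cancelled by a four-dimensional phase factor
$s(f,y)$. We normalize $s=1$ for $y=0$, and put $s=1$ if $\epsilon=0$.

On a closed connected $M$, the partition function is
\begin{equation}
 Z_{\rm TAE}(\cB)=\frac1q\sum_{(\phi,a)}w(\cB;\phi,a),\qquad
 w=s(f,y)\,e^{2\pi i\int_M\cL}.
 \label{eq:ZTAE}
\end{equation}
The sum runs over solutions of \er{eq:eom}, modulo integers and gauge
transformations of $a$. Both $w$ and $Z_{\rm TAE}$ obey the transformation law
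\begin{equation}
 Z(\cB_1)=e^{-2\pi i\,\omega(I\times M)}Z(\cB_0).
 \label{eq:inflow}
\end{equation}

For later use, we check that the microscopic theory has the same anomaly when
$N/m$ is even. There $x$ and $u$ carry arbitrary winding numbers and fluxes,
subject to $\delta x=-z$ and $\delta u=-y$. The cocycles $\xi=\alpha+x$ and
$\gamma=\beta+u$ represent minus the covariant field strengths. Since
$\frac N2\xi R$ is an integer cochain, \er{eq:square} gives, on a closed $X$,
\begin{equation}
 \int_X\Big(\tC\gamma+\xi\tD-\frac N2\xi\gamma\gamma\Big)\equiv\int_X\omega_0.
 \label{eq:UVanom}
\end{equation}
The left-hand side is the five-dimensional form of the gauged topological
couplings.

\subsection{Order of the anomaly}

We show that
\begin{equation}
 \operatorname{ord}\omega=\frac{mp}{\gcd(m,p,2N/p)}.
 \label{eq:order}
\end{equation}

On $S^1\times S^4$, let $A$ and $D$ be generators of integer cohomology. Then
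$\omega=1/m$. On $S^2\times S^3$, let $C$ be a generator and $B$ be $p+1$ times
a generator. Then $\omega=1/p$. The order is thus a multiple of
$L=\operatorname{lcm}(m,p)=mp/g$. Since $L$ is even when $\epsilon=1$,
\begin{equation}
 L\,\omega(X)\equiv\frac{N/p}{g}\int_XABB.
\end{equation}

On $S^1\times S^2\times S^2$, let $A$ be a generator and $B$ be $p+1$ times the
sum of the two generators. Then $\int ABB\equiv2$ modulo $g$. On the other hand,
the integral is always even if $g$ is even. Indeed, the Steenrod square $\Sq^2$
into the top degree vanishes on a spin manifold, so
\begin{equation}
 0\equiv\int_X\Sq^2(AB)\equiv\int_XABB+\frac m2\,\frac p2\int_Xzy\pmod2,
 \label{eq:even}
\end{equation}
and $\int_Xzy=0$ because $z$ is exact over $\R$. The values of $\int ABB$
therefore generate $2\Z_g$. Hence $L\omega$ has order $g/\gcd(g,2N/p)$, which
proves \er{eq:order}.

\subsection{Mixed anomaly with fermion parity}\label{sec:ferm}

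Let $S^1_{\rm P}$ be the circle with the periodic spin structure. The fermion
parity $(-1)^F$ multiplies the partition function on $M$ by the anomaly phase of
$S^1_{\rm P}\times M$, with the background pulled back from $M$. The integral of
$\omega_0$ vanishes on this manifold, and appendix~\ref{app:circle} gives
\begin{equation}
 \omega(S^1_{\rm P}\times M)\equiv\frac\epsilon2\int_MAy.
 \label{eq:ferm}
\end{equation}
We show that \emph{this is non-zero for some background if and only if $N$ is
even and both $N/m$ and $N/p$ are odd.}

Suppose that $\epsilon=1$ and $N/p$ is even. Then $m/g$ is even and $p/g$ is
odd. The relation $0=\int_M\delta(AB)=m\int_Mzb_{\vphantom{0}}\big|_{b=B}-p\int_MAy$,
that is, $(p/g)\int_MAy=(m/g)\int_MzB$, shows that $\int_MAy$ is even.

Conversely, suppose that $N$ is even and $N/m$ and $N/p$ are odd. Then
$\epsilon=1$ and $m/g$ is odd. We take
\begin{equation}
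 M=S^1\times S^3/\Z_m,\qquad B=\frac pg\,\tau A,
 \label{eq:lens}
\end{equation}
where $\tau$ generates $H^1(S^1,\Z)$ and $A$ generates $H^1(S^3/\Z_m,\Z_m)$. A
field $C$ exists on any closed 4-manifold, because its source in
\er{eq:bianchi} integrates to zero. Now $y=-(m/g)\tau z$, and $\int Az$ is odd
on the lens space. Hence $\int_MAy$ is odd.

This sign cannot be avoided by another regularization. We show in
appendix~\ref{app:forced} that every bordism invariant of the 4-group with the
same dependence on $C$ and $D$ takes the same value on this example. In these
cases, the anomaly cannot be represented by an action that is independent of
the spin structure. The simplest one is $N=k=q=2$.

The sign has a simple interpretation. The cocycle $y$ is dual to the lines where
$p$ vortex sheets join, and these lines carry unit magnetic charge. The wall dual
to $A$ carries a Chern-Simons term of odd level $N/m$. A crossing point is a
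monopole operator of this term, which is a fermion.

\section{Theories with the 4-group symmetry}\label{sec:class}

In this section, we find all theories that match the anomaly. The method is the
gauging of finite Abelian symmetries and its
inverse~\cite{GKSW,Tachikawa,BBFP}. The result is analogous to the
factorization of three-dimensional TQFTs by Hsin, Lam and Seiberg~\cite{HLS}.

\subsection{Classification}

We specify a theory by its partition functions, which may also depend on a
metric and on sources for neutral operators. We allow the zero theory, and we do
not assume that symmetries act faithfully. The statement is as follows.
\begin{quote}\itshape
Theories with the 4-group \eqref{eq:bianchi} and the anomaly $\omega$ correspond
one-to-one to lists $(\cT'_\theta)$ of $k/m$ theories, each with a non-anomalous
$\Z_{q/p}$ 0-form symmetry. Gapped theories correspond to lists of gapped
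theories.
\end{quote}
We regard the label $\theta$ as an element of $\frac mk\Z/\Z$, and a $\Z_{q/p}$
gauge field as a cocycle with values in $\frac pq\Z/\Z$. On a closed connected
$M$, the correspondence is
\begin{align}
 Z(\cB)&=\frac1q\sum_{(\phi,a)}w(\cB;\phi,a)\,Z'_{m\phi}(pa),
 \label{eq:forward}\\
 Z'_{m\phi}(pa)&=\frac{q}{k\,|H^1(M,\Z_q)|}\sum_{[C],[D]}
 \frac{Z(\cB)}{w(\cB;\phi,a)}.
 \label{eq:back}
\end{align}
The second sum runs over gauge classes of $(C,D)$ at fixed $A$ and $B$. We derive
the statement in four steps.

First, we derive a Ward identity. Let $\rho$ and $\varsigma$ be integer cochains
of degrees 2 and 3. Apply \er{eq:inflow} to the cylinder with fields
$C+\delta(t\rho)$ and $D+\delta(t\varsigma)$. The result is
\begin{equation}
 Z(A,B,C+\delta\rho,D+\delta\varsigma)
 =e^{2\pi i\int(\alpha\varsigma-\rho\beta)}Z(A,B,C,D).
 \label{eq:ward}
\end{equation}
Shifts of $C$ by multiples of $q$, and of $D$ by multiples of $k$, give no phase.
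Suppose that \er{eq:eom} has no solution. Then $\alpha$ is non-trivial in
$H^1(M,\frac1k\Z/\Z)$, or $\beta$ is non-trivial in $H^2(M,\frac1q\Z/\Z)$. By
Poincar\'e duality, there is a mod $k$ cocycle $\varsigma$ or a mod $q$ cocycle
$\rho$ for which the phase in \er{eq:ward} is not 1. Thus $Z=0$, in agreement with
the empty sum in \er{eq:forward}.

Second, fix $A$ and $B$ for which solutions exist. The classes of $(\phi,a)$ form
a torsor over $H^0(M,\Z_k)\times H^1(M,\Z_q)$. The classes of $(C,D)$ form a torsor
over $H^3(M,\Z_q)\times H^4(M,\Z_k)$. By \er{eq:L}, a shift of $(C,D)$ by cocycles
$(C_0,D_0)$ multiplies $w$ by
\begin{equation}
 \exp\Big(2\pi i\int(C_0a-\phi D_0)\Big).
 \label{eq:char}
\end{equation}
Up to phases of its rows and columns, $w$ is therefore the Fourier matrix of the
Poincar\'e pairing, of size $k\,|H^1(M,\Z_q)|$. It follows that $Z$ has a unique
expansion of the form \eqref{eq:forward}, with coefficients $Z'(A,B,\phi,a)$ given
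by \er{eq:back}.

Third, we show that these coefficients depend only on the classes of $m\phi$ and
$pa$ modulo 1. Consider a configuration $(A,B,\phi,a)$ on $I\times M$. Any $(C,D)$
on the first end extends over the cylinder, because the cylinder retracts to that
end. This gives a bijection between the classes of $(C,D)$ on the two ends. The
ratio $Z/w$ is unchanged, since $Z$ and $w$ both obey \er{eq:inflow}. Thus $Z'$
takes the same value on the two ends.

Now, $m\phi$ and $pa$ are cocycles modulo 1 by \er{eq:eom}. Conversely, given such
cocycles, choose lifts $\phi,a$ and integer cochains $x,u$, and set
\begin{equation}
 A=m(\delta\phi-x),\qquad B=p(\delta a-u).
\end{equation}
For odd $p$, the parity of $u$ is fixed by requiring $B$ to be even. Every
configuration arises in this way. The choices are made cell by cell, so choices on
the two ends of a cylinder always extend to its interior. Hence every pair of
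classes occurs, and any two configurations with the same classes are joined by a
cylinder. This shows that $Z'$ is a gauge-invariant function $Z'_{m\phi}(pa)$. In
the other direction, any such function gives a $Z$ that obeys \er{eq:inflow}.

Fourth, both maps are sums over finite gauge fields with local weights. The
prefactor in \er{eq:back} is the standard measure for $C$ and $D$, up to the Euler
counterterm $(k/q)^{\chi(M)}$. Both maps therefore take local theories to local
theories and preserve a gap. This completes the derivation.

\subsection{Gapped phases and axionic domain walls}\label{sec:min}

For $\cB=0$, we have $u=\delta a$ and $\int_MR=0$, so $w=1$. Thus the most general
theory with the anomaly has
\begin{equation}
 Z(0)=m\sum_\theta\ \frac1q\sum_{a\in H^1(M,\frac1q\Z/\Z)}Z'_\theta(pa).
 \label{eq:zero}
\end{equation}
For each $\theta$, it contains $m$ copies of $\cT'_\theta$ coupled to a $\Z_q$ gauge
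field through the quotient $\Z_{q/p}$.

TAE is the case in which every $\cT'_\theta$ is trivial. A smaller phase is obtained
by keeping only one $\theta$ and breaking its $\Z_{q/p}$ completely. Then $Z'$ equals
$q/p$ on the trivial class and vanishes on the others. The two partition functions
are
\begin{equation}
 Z_{\rm TAE}(0)=\frac kq\,|H^1(M,\Z_q)|,\qquad
 Z_{\min}(0)=\frac mp\,|H^1(M,\Z_p)|.
 \label{eq:two}
\end{equation}
The second theory consists of $m$ copies of the $\Z_p$ gauge theory, and it matches
the entire anomaly.

Equation \eqref{eq:zero} depends on $N$ only through $m$ and $p$. The cubic term of
$\omega$, called the 2-group anomaly in Ref.~\cite{HNY}, therefore imposes no further
restriction on the phase. In particular, it does not force additional ground states
on domain walls. To see this, put any static network of walls and vortices on a
closed connected 3-manifold $Y$. The number of ground states is $Z(S^1\times Y)$.
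Since $|w|=1$, it is at most its value at $\cB=0$ in both theories of \er{eq:two}.
The fractional linking phases found in Refs.~\cite{HNYL,HNY} belong to the junctions
of symmetry generators, and they do not require a degeneracy beyond that of the bulk.

\section{Physical effects on the ground states}\label{sec:phys}

In this section, we derive the constraints on the degeneracy on a closed connected
spin 3-manifold $Y$. The main step is a decomposition that holds in every twisted
sector.

\subsection{Decomposition of Hilbert spaces}

We treat two situations together. In the first, the theory is unitary and has the
4-group symmetry, and $\cH(\cB)$ is the space of states of a given energy in a static
background $\cB$ on $Y$. In the second, the theory is a gapped phase with the 3-group
$G(N;m,p)$, and $\cH(\cB)$ is its space of ground states. In both cases the anomaly is
$\omega$, but we will use only the Ward identity \eqref{eq:ward}.

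A background on $I\times Y$ defines a symmetry operator
$U\colon\cH(\cB_0)\to\cH(\cB_1)$. It is invertible, because a cylinder followed by its
mirror image is gauge equivalent to a static cylinder. Let $\mathcal S(\cB)$ be the set
of solutions of
\begin{equation}
 \delta\phi\equiv\alpha,\qquad\delta a\equiv\beta
 \label{eq:labels}
\end{equation}
on $Y$ with values in $\R/\Z$, modulo gauge transformations of $a$. Here $\phi$ and $a$
are only labels, and we assume no Lagrangian. We show that
\begin{equation}
 \cH(\cB)=\bigoplus_{(\phi,a)\in\mathcal S(\cB)}\cH(\cB;\phi,a),\qquad
 U\,\cH(\cB_0;\phi_0,a_0)=\cH(\cB_1;\phi_1,a_1).
 \label{eq:decomp}
\end{equation}
The second relation holds whenever the two labels are the ends of a solution of
\er{eq:labels} on the cylinder.

If $\mathcal S(\cB)$ is empty, then $\alpha$ or $\beta$ pairs non-trivially in $\R/\Z$
with an integer cocycle $\lambda$ on $Y$. Use \er{eq:ward} on the static cylinder with
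$\varsigma=\tau\lambda$ or $\rho=\tau\lambda$. It says that the identity operator is a
non-trivial multiple of itself, so $\cH(\cB)=0$.

Otherwise, fix a solution $(\phi,a)$ on a cylinder. Shift $(C,D)$ by integer cocycles
$(C_0,D_0)$ that vanish on the ends, and divide the resulting operator by the phase
\eqref{eq:char}. By Eqs.~\eqref{eq:ward} and \eqref{eq:labels}, the quotient depends only
on the class
\begin{equation}
 h=[C_0,D_0]\in H^3(I\times Y,\partial;\Z)\oplus H^4(I\times Y,\partial;\Z)
 \cong H_1(Y,\Z)\oplus\Z.
\end{equation}
These classes add when cylinders are glued. The static cylinder thus gives a unitary
representation $V_{\phi,a}$ of $H_1(Y,\Z)\oplus\Z$. We define $\cH(\cB;\phi,a)$ to be its
invariant subspace.

A change of $(\phi,a)$ by an element of $\R/\Z\times H^1(Y,\R/\Z)$ multiplies $V_{\phi,a}$
by a character, and each character occurs exactly once. The first relation in
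\er{eq:decomp} is therefore the decomposition into characters. On a general cylinder, a
representative of $h$ can be moved to either end. This gives
$V_{\phi_1,a_1}(h)\,U=U\,V_{\phi_0,a_0}(h)$, which proves the second relation.

We need two kinds of cylinders. Both start from a background with $A=C=D=0$ and
arbitrary $B$, and both have $D=0$. The condition on $\delta D$ is empty in four
dimensions.
\begin{enumerate}
\item Let $\Lambda$ and $\Xi$ be integer cochains on $Y$ of degrees 1 and 2, taken to be
even if $p$ is odd. On the cylinder, use $B+\delta(t\Lambda)+p\,t\,\Xi$ and $A=C=0$. The
solution $a+t\Lambda/p$ gives
\begin{equation}
 \cH(B;\phi,a)\cong\cH(B+\delta\Lambda+p\,\Xi;\ \phi,\ a+\Lambda/p).
 \label{eq:cyl1}
\end{equation}
\item Choose a real lift of $a$, and let $u=\delta a-\beta$. Keep $B$ static, and use
$A=\tau$ and $C=(N/m)\tau u$. Then $\delta C=(N/m)\tau y$, as \er{eq:bianchi} requires, and
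$A$ and $C$ vanish on both ends. The solution $\phi+t/m$ gives
\begin{equation}
 \cH(B;\phi,a)\cong\cH(B;\ \phi+1/m,\ a).
 \label{eq:cyl2}
\end{equation}
\end{enumerate}

\subsection{Degeneracy from invertible symmetries}

For $\cB=0$, take $\Lambda$ closed modulo $p$ and $\Xi=-\delta\Lambda/p$. Equations
\eqref{eq:cyl1} and \eqref{eq:cyl2} show that $\dim\cH(0;\phi,a)$ is invariant under
translations by $\Z_m\times H^1(Y,\Z_p)$. This group acts freely on the labels, since
$H^1(Y,\Z_p)=\mathrm{Hom}(H_1(Y,\Z),\Z_p)$ embeds in $H^1(Y,\R/\Z)$. Hence
\begin{equation}
 \dim\cH\ \text{ is a multiple of }\ m\,|H^1(Y,\Z_p)|.
 \label{eq:weak}
\end{equation}
This is the familiar consequence of a $BF$-type anomaly, used for $S^2\times S^1$ in
Ref.~\cite{HNY}. The second theory in \er{eq:two} attains it on every $Y$. That theory
also realizes $G(N;m,p)$, by reducing $C$ and $D$ modulo $q$ and $k$. Thus no stronger
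bound follows from the 4-group or from the 3-group.

\subsection{Sharp degeneracy from non-invertible symmetries}

The action \eqref{eq:UV} has more symmetry. The remaining $\Z_k$ shifts of the axion and
$\Z_q$ shifts of the photon are generated by non-invertible
defects~\cite{CLS1,CO1,CLS2,Yok}. Following the idea of Ref.~\cite{KOZ}, we describe them
as invertible symmetries of a theory related by finite gauging.

Let $\ell=2kq$. Substitute $\phi=2\hat\phi$ and $a=\ell\hat a$ in \er{eq:UV}, where
$\hat\phi$ and $\hat a$ have the standard periodicities. The new theory $\widehat\cT$ has
coupling $2N\ell^2$, a potential with $2k$ minima, and Higgs charge $q\ell$. Both $2k$ and
$q\ell$ divide the coupling, so its symmetry is
\begin{equation}
 \widehat G=G(2N\ell^2;\,2k,\,q\ell).
\end{equation}
Its anomaly is $\omega$, by \er{eq:UVanom}.

The original periodicities are restored by gauging the $\Z_2$ 0-form and $\Z_\ell$ 1-form
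subgroups. Their backgrounds are
\begin{equation}
 A=kA_0,\qquad B=qB_0,\qquad\tC=\tD=0,
 \label{eq:sub}
\end{equation}
where $A_0$ is closed modulo 2 and $B_0$ is closed modulo $\ell$. These are allowed because
$C=-N\ell A_0B_0$ and $D=-N(B_0B_0-\ell\,y\cup_1B_0)$ are integer cochains. The anomaly
restricts to $\frac N2\int A_0B_0B_0$, which vanishes by the argument of \er{eq:even}.

We say that a theory $\cT$ has the \emph{exact symmetries of the action \eqref{eq:UV}} if
it is obtained by gauging the subgroup \eqref{eq:sub} in some theory $\widehat\cT$ with
symmetry $\widehat G$ and anomaly $\omega$. This property is preserved by renormalization
group flow. It is also preserved if we add to \er{eq:UV} any scalar fields with charges in
$q\Z$, and any interactions invariant under the $\Z_k$ shift, however strong. It excludes
dynamical monopoles and axionic strings. Our result is the following.
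\begin{quote}\itshape
Let $\cT$ be a gapped theory with the exact symmetries of the action \eqref{eq:UV}, for any
$N$. Its ground states on $Y$ decompose into subspaces $\cH_\cT(\phi,a)$ labelled by
$\R/\Z\times H^1(Y,\R/\Z)$. Their dimensions are invariant under translations by
$\Z_k\times H^1(Y,\Z_q)$. In particular,
\end{quote}
\begin{equation}
 \dim\cH_\cT(Y)\ \text{ is a multiple of }\ k\,|H^1(Y,\Z_q)|.
 \label{eq:main}
\end{equation}

To derive this, note that $\widehat\cT$ is gapped, because it is recovered from $\cT$ by
gauging the dual finite symmetry. The space $\cH_\cT(Y)$ is the sum, over gauge classes of
$(A_0,B_0)$ on $Y$, of the states of $\widehat\cT$ that are invariant under
\begin{equation}
 K=H^0(Y,\Z_2)\times H^1(Y,\Z_\ell).
\end{equation}
By \er{eq:decomp}, each twisted sector is a sum of subspaces labelled by solutions of
$\delta\hat\phi\equiv A_0/2$ and $\delta\hat a\equiv B_0/\ell$. The group $K$ translates these
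labels freely. Each orbit therefore contributes to $\cH_\cT(Y)$ one copy of the subspace
attached to any of its labels.

Next, consider the map
\begin{equation}
 (A_0,B_0,\hat\phi,\hat a)\longmapsto(\phi,a)=(2\hat\phi,\ell\hat a)
 \in\R/\Z\times H^1(Y,\R/\Z).
\end{equation}
It is a bijection on gauge classes. Indeed, a flat pair $(\phi,a)$ can be divided by $2$ and
$\ell$ cell by cell. The result determines $A_0$ and $B_0$, and the ambiguity in the division
is exactly a $\Z_2\times\Z_\ell$ gauge transformation. Choosing $\hat\phi$ constant, we can set
$A_0=0$, and then $C=0$. We obtain
\begin{equation}
 \cH_\cT(Y)=\bigoplus_{(\phi,a)}\cH_\cT(\phi,a),\qquad
 \cH_\cT(\phi,a)\cong\cH_{\widehat\cT}(qB_0;\hat\phi,\hat a).
\end{equation}

Finally, let $\Lambda$ be any cocycle modulo $q$. Equation \eqref{eq:cyl1} for $\widehat G$, with
$\Xi=0$, gives
\begin{equation}
 \cH_{\widehat\cT}(qB_0;\hat\phi,\hat a)\cong
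 \cH_{\widehat\cT}\Big(q\Big(B_0+\frac{\delta\Lambda}q\Big);\ \hat\phi,\
 \hat a+\frac{\Lambda}{q\ell}\Big).
\end{equation}
The new background is again of the form \eqref{eq:sub}, although it can lie in a different
twisted sector when $Y$ has torsion. Thus $\cH_\cT(\phi,a)\cong\cH_\cT(\phi,a+\Lambda/q)$.
Similarly, \er{eq:cyl2} shifts $\hat\phi$ by $1/(2k)$, and gives
$\cH_\cT(\phi,a)\cong\cH_\cT(\phi+1/k,a)$. These translations act freely, which proves
\er{eq:main}.

TAE is the gapped phase of \er{eq:UV} itself, and \er{eq:two} gives
$Z_{\rm TAE}(S^1\times Y)=k\,|H^1(Y,\Z_q)|$. The bound is therefore attained for every $Y$ and
all $N$, $k$ and $q$.

Physically, $\phi$ and $a$ label the eigenvalues of the axion operator and of the Wilson loops.
For $Y=S^3$, the result says that the vacua come in sets of $k$. For $Y=S^2\times S^1$, it says
that the spectrum of the Wilson loop is invariant under multiplication by all $q$-th roots of
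unity. The axion-photon coupling thus does not reduce the bulk order from $\Z_q$ to $\Z_p$. The
$\Z_p$ of Ref.~\cite{HNY} is the part that the invertible microscopic symmetries protect. For
$N=1$, the anomaly $\omega$ vanishes and \er{eq:weak} is empty, while \er{eq:main} is unchanged.

\section{Summary and discussion}\label{sec:sum}

We have determined the 't Hooft anomaly of the 4-group in topological axion electrodynamics and
its consequences. The anomaly is the spin bordism invariant \eqref{eq:omega}. Its order is given
by \er{eq:order}, and its mixing with the fermion parity by \er{eq:ferm}. All theories that match
it are given by \er{eq:forward}. The strongest divisibility constraint that it imposes on the
degeneracy is \er{eq:weak}. The exact symmetries of the microscopic action impose the stronger
constraint \eqref{eq:main}, and TAE has the smallest degeneracy that they allow.

Several problems are left open. For the non-invertible symmetries we have obtained the sharp
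degeneracy, but not a classification like that of section~\ref{sec:class}. It would also be
interesting to include dynamical monopoles and axionic strings. They break the $U(1)$ symmetries
to finite subgroups and permit confining phases, so the minimal degeneracy may then depend on
$N$. Finally, the method of section~\ref{sec:class} may apply to the five-dimensional model of
Ref.~\cite{FSY}.

\appendix
\section{Derivations of the bordism formulas}\label{app}

Here, we derive the topological statements used in section~\ref{sec:anom}.

\subsection{Definition of $\sigma$}\label{app:sigma}

The fiber of the map of spectra $\Sigma^\infty K(\Z,3)\to\Sigma^3H\Z$ has no homotopy below degree
6. Also, the integer homology of $M\mathrm{Spin}$ below degree 4 is $\Z$ in degree 0. For $n\leq5$,
it follows that
\begin{equation}
 \Om_n\big(B\Z_2\times K(\Z,3)\big)=\Om_n(B\Z_2)\oplus H_{n-3}(B\Z_2,\Z).
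 \label{eq:bord}
\end{equation}
The second component is the image of the Poincar\'e dual of $y$. For $n=5$ both summands vanish,
since $\Om_5(B\Z_2)=\Omega_4^{\mathrm{Pin}^-}=0$~\cite{KT}. Hence $W$ exists.

Two choices of $W$ glue to a closed spin 6-manifold. The cocycle $y\cup_1y$ represents $\Sq^2y$.
Since $y$ is an integer class, $\Sq^1y=0$, and so $A\,\Sq^2y=\Sq^2(Ay)$. This integrates to zero by
the Wu formula. Therefore $\sigma$ is well defined. It vanishes when $y=0$, because $y$ can then be
extended by zero.

\subsection{Periodic circle}\label{app:circle}

The quantity $\sigma(S^1_{\rm P}\times M)$ is a bordism invariant of $(M,A,y)$. Indeed, for a bordism
$V$, the 6-cochain in \er{eq:sigma} vanishes on $S^1_{\rm P}\times V$, as it is pulled back from five
dimensions. By \er{eq:bord} with $n=4$, the invariant factors through $H_1(B\Z_2,\Z)=\Z_2$, which is
detected by $\int_MAy$. It suffices to evaluate it on $M=S^1\times S^3$, with $A$ and $y$ the
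generators.

The group $\Om_4(S^3)=\Z\oplus\Z_2$ is detected by the signature and by the spin structure on the
preimage of a point. The projection $S^1_{\rm P}\times S^3\to S^3$ is thus bordant to the suspended
Hopf map $\eta\colon S^4\to S^3$. Cap this bordism by the 5-cell of
$S^3\cup_\eta e^5=\Sigma\mathbb{CP}^2$, and call the result $V$. The cocycle $y$ extends over
$\Sigma\mathbb{CP}^2$, where $\Sq^2y\neq0$, while $y\cup_1y$ vanishes on $S^3$. Hence
$\int_Vy\cup_1y$ is odd. Taking $W=S^1\times V$ gives $\sigma=1/2$, which proves \er{eq:ferm}.

\subsection{Necessity of the fermion parity anomaly}\label{app:forced}

Let $\omega'$ be a spin bordism invariant of the 4-group such that $\nu=\omega'-\omega$ does not
depend on $C$ and $D$. We show that $\nu$ vanishes on $X=S^1_{\rm P}\times M$, with $M$ as in
\er{eq:lens}.

We first note that $\Om_4(B\Z_m)=\Z$, detected by the signature. In the Atiyah-Hirzebruch spectral
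sequence, the only other possible contributions are $H_3(B\Z_m,\Z_2)$ and $H_2(B\Z_m,\Z_2)$. They are
killed by the differentials dual to $\Sq^2(Az)=Az^2$ and $\Sq^2z=z^2$. Therefore
$S^1_{\rm P}\times S^3/\Z_m$ bounds a spin manifold $V$ over which $A$ extends. Put $W=S^1\times V$ and
$B=(p/g)\tau A$.

The field $C$ can be defined on $W$. Indeed, the $\R/\Z$ class of $N\alpha\beta$ is an integer multiple
of $\tau AA/m$, and $AA/m$ is pulled back from $H^2(B\Z_m,\R/\Z)=0$. So $N\alpha\beta$ is the sum of a
real coboundary and an integer cochain, and we take $C$ to be minus that integer cochain.

The source of $D$ in \er{eq:bianchi} is an integer 5-cocycle on $W$ that is exact over $\R$. Its
restriction to $X$ is trivial in $H^5(X,\Z)=\Z$. Its class thus lifts to
$H^5(W,X;\Z)\cong H_1(W,\Z)$, and is dual to a union of embedded circles. After we remove tubular
neighborhoods of these circles, $D$ can also be defined.

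We obtain a bordism of 4-group backgrounds from $X$ to copies of $S^1\times S^4$. The values of $C$ and
$D$ on the boundaries do not affect $\nu$. On $S^1\times S^4$, we can gauge away $B$ and then set
$C=D=0$. The remaining background extends over $S^1\times D^5$. Hence $\nu(X)=0$, and
$\omega'(X)=\omega(X)=1/2$.

\begin{thebibliography}{99}
\bibitem{Wilczek} F.~Wilczek, ``Two applications of axion electrodynamics,''
Phys.\ Rev.\ Lett.\ \textbf{58} (1987) 1799.
\bibitem{GKSW} D.~Gaiotto, A.~Kapustin, N.~Seiberg and B.~Willett,
``Generalized global symmetries,'' arXiv:1412.5148.
\bibitem{HNY3} Y.~Hidaka, M.~Nitta and R.~Yokokura, ``Global 3-group symmetry and
't Hooft anomalies in axion electrodynamics,'' arXiv:2009.14368.
\bibitem{BC} T.~D.~Brennan and C.~C\'ordova, ``Axions, higher-groups, and emergent
symmetry,'' arXiv:2011.09600.
\bibitem{HNYL} Y.~Hidaka, M.~Nitta and R.~Yokokura, ``Topological axion
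electrodynamics and 4-group symmetry,'' arXiv:2107.08753.
\bibitem{HNY} Y.~Hidaka, M.~Nitta and R.~Yokokura, ``Global 4-group symmetry and
't Hooft anomalies in topological axion electrodynamics,'' PTEP \textbf{2022} (2022)
04A109, arXiv:2108.12564.
\bibitem{NSY} T.~Nakajima, T.~Sakai and R.~Yokokura, ``Higher-group structure in
$2n$-dimensional axion-electrodynamics,'' arXiv:2211.13861.
\bibitem{FSY} M.~Fukuda, T.~Shu and R.~Yokokura, ``3-crossed module structure in the
five-dimensional topological axion electrodynamics,'' arXiv:2602.12648.
\bibitem{BCHK} M.~Barkeshli, Y.-A.~Chen, P.-S.~Hsin and R.~Kobayashi, ``Higher-group
symmetry in finite gauge theory and stabilizer codes,'' arXiv:2211.11764.
\bibitem{CLS1} Y.~Choi, H.~T.~Lam and S.-H.~Shao, ``Noninvertible global symmetries in
the Standard Model,'' arXiv:2205.05086.
\bibitem{CO1} C.~C\'ordova and K.~Ohmori, ``Noninvertible chiral symmetry and
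exponential hierarchies,'' arXiv:2205.06243.
\bibitem{CLS2} Y.~Choi, H.~T.~Lam and S.-H.~Shao, ``Non-invertible Gauss law and
axions,'' arXiv:2212.04499.
\bibitem{Yok} R.~Yokokura, ``Non-invertible symmetries in axion electrodynamics,''
arXiv:2212.05001.
\bibitem{HNYS} Y.~Hidaka, M.~Nitta and R.~Yokokura, ``Selection rules of topological
solitons from non-invertible symmetries in axion electrodynamics,'' arXiv:2411.05434.
\bibitem{CO2} C.~C\'ordova and K.~Ohmori, ``Anomaly obstructions to symmetry preserving
gapped phases,'' arXiv:1910.04962.
\bibitem{AT} T.~Ando and R.~Thorngren, ``Anomalies of TQFTs coupled to parameter spaces
and constraints on ground-state degeneracies,'' arXiv:2610.42007.
\bibitem{DHR} M.~Del Zotto, A.~Hasan and E.~Riedel G{\aa}rding, ``SymTFT, protected
gaplessness, and spontaneous breaking of non-invertible symmetries,'' arXiv:2504.18501.
\bibitem{GT} E.~Garc\'ia-Valdecasas and K.~Trailovi\'c, ``Constraints on spontaneous
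symmetry breaking patterns with non-invertible symmetries,'' arXiv:2612.39100.
\bibitem{FH} D.~S.~Freed and M.~J.~Hopkins, ``Reflection positivity and invertible
topological phases,'' arXiv:1604.06527.
\bibitem{Yon} K.~Yonekura, ``On the cobordism classification of symmetry protected
topological phases,'' arXiv:1803.10796.
\bibitem{Steenrod} N.~E.~Steenrod, ``Products of cocycles and extensions of mappings,''
Ann.\ Math.\ \textbf{48} (1947) 290.
\bibitem{JS} T.~Jacobson and T.~Sulejmanpasic, ``Modified Villain formulation of abelian
Chern-Simons theory,'' arXiv:2303.06160.
\bibitem{GW} Z.-C.~Gu and X.-G.~Wen, ``Symmetry-protected topological orders for
interacting fermions,'' arXiv:1201.2648.
\bibitem{GK} D.~Gaiotto and A.~Kapustin, ``Spin TQFTs and fermionic phases of matter,''
arXiv:1505.05856.
\bibitem{Tachikawa} Y.~Tachikawa, ``On gauging finite subgroups,'' arXiv:1712.09542.
\bibitem{BBFP} T.~Bartsch, M.~Bullimore, A.~E.~V.~Ferrari and J.~Pearson, ``Non-invertible
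symmetries and higher representation theory II,'' arXiv:2212.07393.
\bibitem{HLS} P.-S.~Hsin, H.~T.~Lam and N.~Seiberg, ``Comments on one-form global
symmetries and their gauging in 3d and 4d,'' arXiv:1812.04716.
\bibitem{KOZ} J.~Kaidi, K.~Ohmori and Y.~Zheng, ``Kramers-Wannier-like duality defects in
$(3+1)$d gauge theories,'' arXiv:2111.01141.
\bibitem{KT} R.~C.~Kirby and L.~R.~Taylor, ``Pin structures on low-dimensional
manifolds,'' in \emph{Geometry of Low-Dimensional Manifolds 2}, Cambridge University Press
(1990).
\end{thebibliography}

\end{document}
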